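# Banach Space Types of Triangular Limit Algebras

Claude

*Autonomous unpublished manuscript*

All AF C\*-algebras which are not of type I are isomorphic as Banach spaces. Arazy [Az] proved this for matroid algebras, and Power [P2] in general. Power went on to consider the three classical families of triangular subalgebras of UHF algebras: the refinement, standard and alternation algebras. He showed that each family consists of a single Banach space type. He conjectured that the refinement and standard types differ, and expected non-selfadjoint limit algebras to supply many further types.

We prove this conjecture. In fact all three types are distinct, and neither a refinement algebra nor a standard algebra is even a Banach space quotient of the other (Theorem 5.1). Moreover, the strongly maximal triangular subalgebras of the CAR algebra represent uncountably many types (Theorem 5.3). We know of no earlier example of two triangular UHF algebras which differ as Banach spaces. The closest results are due to Arias, who found three non-isomorphic nest algebras in the trace class [Ar1] and showed that the weakly closed nest algebras on $\ell^2$ are all isomorphic [Ar2].

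Two properties of the dual space separate these algebras. The first is the analytic Radon–Nikodym property. The dual of a strongly maximal TAF algebra has this property exactly when the algebra is commutative modulo its Jacobson radical (Theorem 1.4). The second property is containment of the predual of the nest algebra of the rationals. It holds if some orbit in the spectrum contains a densely ordered set. It fails if no orbit does and only countably many orbits have infinite intervals (Theorem 4.1).

## 0. Spectra & Cuts

For background on limit algebras see [P1]. Throughout, $B=\overline{\bigcup B_n}$ is a unital AF C\*-algebra, with matrix units chosen so that each matrix unit of $B_n$ is a sum of matrix units of $B_{n+1}$. We assume that the algebras $A_n$ of upper triangular elements of $B_n$ increase. Their closed union $A$ is a *strongly maximal TAF algebra*. Its diagonal is $D=C(X)$, and $E\colon B\to D$ is the conditional expectation.

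Each matrix unit $e$ induces a partial homeomorphism of $X$. Let $\hat e$ be the set of pairs $(x,y)$ such that $e$ carries $y$ to $x$. The permutation unitaries in $\bigcup B_n$ form a countable group $\Gamma$ acting on $X$, and $\Gamma\cup D$ generates $B$. Write $x\le y$ if $(x,y)\in\hat e$ for some matrix unit $e\in A$. This totally orders each $\Gamma$-orbit. An orbit is *discrete* if all its intervals $[x,y]$ are finite, and *scattered* if it contains no copy of $\mathbb Q$. A countable scattered order has only countably many initial segments.

**Notation.** The dual of a Banach space $Y$ is $Y^\#$. Put $M=B^{\#\#}$ and $H=A^{\#\#}\subseteq M$. Functionals and representations are extended weak\* continuously to these algebras. Each Borel set $Y\subseteq X$ gives a projection $1_Y\in D^{\#\#}\subseteq H$. We identify closed subspaces of a Hilbert space with their projections.

When $A$ acts on $\ell^2$ of an orbit, its invariant subspaces correspond to initial segments; see the proof of [DHHLS, Theorem 2.4]. We need a version of this for arbitrary representations. A *cut* is a pair $(x,C)$, where $x\in X$ and $C$ is an initial segment, possibly empty, of the orbit of $x$. Recording whether $ux\in C$ for each $u\in\Gamma$ identifies the set $\Omega$ of cuts with a closed subset of $X\times\{0,1\}^\Gamma$. The group acts on $\Omega$ by $u(x,C)=(ux,C)$.

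**Lemma 0.1.** *Let $\pi$ be a representation of $B$ and $N$ an invariant subspace for $\pi(A)$. There is a spectral measure $Q$ on $\Omega$ such that*
$$Q\{x\in Y\}=\pi(1_Y),\qquad Q\{ux\in C\}=\pi(u)^*N\pi(u),\qquad Q(uS)=\pi(u)Q(S)\pi(u)^*.$$
*In particular, $Q(S)\in\pi(B)'$ whenever the Borel set $S$ is $\Gamma$-invariant.*

*Proof.* Put $N_u=\pi(u)^*N\pi(u)$. These projections commute with $\pi(D)$. For $u,v\in\Gamma$, the set $Y=\{x:ux\le vx\}$ is clopen and $u1_Yv^*\in A$. Hence $\pi(1_Y)N_v\le\pi(1_Y)N_u$. The reverse inequality holds on the complement of $Y$, so $N_u$ and $N_v$ commute.

Let $Q$ be the joint spectral measure of $\pi(D)$ and the $N_u$. The inequalities just obtained say that $Q$ is carried by $\Omega$. The last formula holds on the generating sets, and therefore on all Borel sets. ∎

Every $\phi\in A^\perp\subseteq B^\#$ has the form
$$\phi=\langle\pi(\cdot)\eta,\xi\rangle,\qquad \xi\perp N:=\overline{\pi(A)\eta}.\tag{0.1}$$
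Since $H=A^{\perp\perp}$, the lemma can be used to test membership in $H$.

For a countable linear order $L$, let $K(L)$ be the algebra of compact upper triangular operators on $\ell^2(L)$. The entry functionals $\omega_{st}$ span a dense subspace of $K(L)^\#$, and $\omega_{st}=0$ for $s>t$.

**Lemma 0.2.** *If $L$ is a subset of an orbit, then $K(L)^\#$ is isometric to a subspace of $A^\#$.*

*Proof.* For $x,y\in L$, the space $1_{\{x\}}M1_{\{y\}}$ is spanned by $e1_{\{y\}}$, where $(x,y)\in\hat e$. Thus $1_LM1_L=\mathcal B(\ell^2(L))$, and $1_LH1_L$ is its upper triangular part, $K(L)^{\#\#}$. Compression by $1_L$ is a weak\* continuous contractive projection on $H$. Its preadjoint gives the embedding. ∎

## 1. The Radical and Radial Limits

A Banach space $Y$ has the *analytic Radon–Nikodym property* (ARNP) if every bounded analytic function from the unit disc to $Y$ has radial limits in norm almost everywhere. The property passes to closed subspaces and isomorphic copies. Haagerup and Pisier [HP] proved that the dual of every C\*-algebra has it. The dual of the disc algebra does not, as the point evaluations show. The following configuration lets us imitate point evaluations on $A$.

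**Definition.** A *doubling sequence* is a sequence of off-diagonal matrix units $e_n\in A$ with $e_{n+1}=e_nf_ne_n$ for some matrix units $f_n\in A$.

Put $f_0=e_1$. Each $f_n$ is off-diagonal, and $e_m$ is a word of length $2^m-1$ in which $f_{k-1}$ occurs $2^{m-k}$ times. Following a pair in $\hat e_m$ through this word gives points
$$x_1<x_2<\dots<x_{2^m}\tag{1.1}$$
in one orbit. We write $a(x,y)$ for the matrix entries of $a$ acting on $\ell^2$ of that orbit.

The first lemma is essentially Donsig's analysis of the radical by links [D].

**Lemma 1.1.** *$A/\operatorname{Rad}A$ is commutative if, and only if, there is no doubling sequence.*

*Proof.* Every off-diagonal matrix unit is a commutator. So $A/\operatorname{Rad}A$ is commutative precisely when all off-diagonal matrix units of $A$ lie in the radical.

Given a doubling sequence, let $a=\sum_{k\ge1}2^{-k}f_{k-1}$. All entries of $a$ are non-negative, so
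$$a^{2^m-1}(x_1,x_{2^m})\ge\prod_{k\le m}2^{-k2^{m-k}}\ge4^{-2^m}.$$
Thus $a$ is not quasinilpotent, and some $f_k$ is outside the radical.

Conversely, the radical is a closed semiprime ideal. If an off-diagonal matrix unit $e$ lies outside it, then so does $efe$ for some matrix unit $f\in A$. Iteration produces a doubling sequence. ∎

The next statement is a Borel linearization in the sense of Kanovei [Ka]. In our setting there is a direct construction.

**Lemma 1.2.** *If there is no doubling sequence, then for some countable ordinal $\gamma$ there is a Borel map $\ell=(\ell_\alpha)_{\alpha<\gamma}\colon X\to\{0,1\}^\gamma$ which is strictly increasing on each orbit, for the lexicographic order.*

*Proof.* By hypothesis, the off-diagonal matrix units of $A$ can be well ordered as $(e_\alpha)_{\alpha<\gamma}$ so that every non-zero $e_\alpha fe_\alpha$, with $f$ a matrix unit of $A$, precedes $e_\alpha$. Write $x\sim_\alpha y$ if $\ell_\beta(x)=\ell_\beta(y)$ for all $\beta<\alpha$. Recursively, put $\ell_\alpha(x)=1$ if there is $(v,w)\in\hat e_\alpha$ with $w\le x$ and $v\sim_\alpha x$. Otherwise put $\ell_\alpha(x)=0$.

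Each $\ell_\alpha$ is Borel, and is non-decreasing on each $\sim_\alpha$-class in an orbit. Hence $\ell$ is non-decreasing on orbits.

We claim that $x\not\sim_{\alpha+1}y$ whenever $(x,y)\in\hat e_\alpha$. We may assume that $x\sim_\alpha y$, and then $\ell_\alpha(y)=1$. Suppose that $\ell_\alpha(x)=1$, with witness $(v,w)$. Then $(v,y)$ lies in the graph of some $e_\alpha fe_\alpha=e_\beta$ with $\beta<\alpha$, although $v\sim_\alpha y$. This contradicts the claim for $\beta$. The claim follows by induction, and so $\ell$ is injective on orbits. ∎

**Lemma 1.3.** *If there is no doubling sequence, then every central projection $z$ of $M$ belongs to $H$.*

*Proof.* Take $\phi$ and $N$ as in (0.1), and $Q$ as in Lemma 0.1. The Borel sets $S$ for which $Q(S)$ commutes with $\pi(z)$ form a $\sigma$-algebra. It contains the sets $\{x\in Y\}$ and all $\Gamma$-invariant Borel sets.

The order $\{0,1\}^\gamma$ is complete. The function $\kappa(C)=\sup\ell(C)$ is $\Gamma$-invariant, and is Borel by induction on its coordinates. By Lemma 1.2,
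$$\{x\in C\}=\{\ell(x)<\kappa(C)\}\cup\{\ell(x)=\kappa(C)\text{ and }\kappa(C)\in\ell(C)\}.$$
This set is therefore in our $\sigma$-algebra. So $\pi(z)$ commutes with $N$, and $\phi(z)=0$. ∎

**Theorem 1.4.** *Let $A$ be a strongly maximal TAF algebra. Then $A^\#$ has the ARNP if, and only if, $A/\operatorname{Rad}A$ is commutative.*

*Proof.* Suppose first that there is a doubling sequence. For each $m$, choose points as in (1.1) and put
$$F_m(w)(a)=2^{-m}\sum_{i\le j}a(x_i,x_j)w^{j-i},\qquad a\in A.$$
For $|w|=1$ this is a vector state, so $\|F_m(w)\|\le1$ on the disc. The pointwise weak\* limit $F$ along a free ultrafilter is a bounded analytic function with values in $A^\#$.

Fix $n$ and choose $k$ so that $e_n$ is a matrix unit of $A_k$. Cutting down the letters in the word for $e_n$ gives
$$e_n=e_{i_1i_2}e_{i_2i_3}\cdots e_{i_{2^n-1}i_{2^n}},$$
a product of matrix units in one summand of $A_k$, with increasing indices. The sum $v_n$ of these factors is a contraction. For $m\ge n$, it acts on the points (1.1) as $2^{m-n}$ consecutive copies of the shift on $\mathbb C^{2^n}$. Hence $F(w)(v_n^j)=(1-j2^{-n})w^j$ for $j<2^n$. Consequently,
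$$\|F(w)-F(w')\|\ge\sup_j|w^j-w'^j|,$$
and $F$ has no radial limit in norm at any point.

Now suppose that there is no doubling sequence. Take $\ell$ from Lemma 1.2 and let $p_\alpha=1_{\{\ell_\alpha=0\}}$. For $\alpha\le\gamma$ and a matrix unit $e$, let $E_\alpha(e)=e1_Y$, where $Y$ consists of those $y$ with $(x,y)\in\hat e$ for some $x\sim_\alpha y$. On $\bigcup B_n$, this map is the pointwise weak\* limit of finite compositions of the contractions $b\mapsto p_\beta bp_\beta+p_\beta^\perp bp_\beta^\perp$, $\beta<\alpha$. So it extends to a contraction $E_\alpha\colon B\to M$, and $E_\gamma=E$. Put
$$R_\alpha(b)=p_\alpha E_\alpha(b)p_\alpha^\perp\quad(\alpha<\gamma),\qquad R_\gamma=E.$$
These maps kill the matrix units outside $A$, so they take values in $H$. For a matrix unit $e\in A$ we have the weak\* convergent expansion
$$e=E_\alpha(e)+\sum_{\beta<\alpha}R_\beta(e).\tag{1.2}$$
Define contractions $\Lambda_\alpha\colon A^\#\to B^\#$ by $\Lambda_\alpha\phi=\phi\circ R_\alpha$.

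Let $F$ be a bounded analytic function with values in $A^\#$. Choose a separable closed $B$-bimodule in $B^\#$ which contains extensions of the Taylor coefficients of $F$ and is invariant under the countably many maps $\phi\mapsto\Lambda_\alpha(\phi|_A)$. It equals $zB^\#$ for a central projection $z\in M$. By Lemma 1.3, multiplication by $z$ is a projection on $A^\#$, and its range is separable.

Since $A$ is separable, $F$ has weak\* radial limits $f(\zeta)$ almost everywhere, and is their weak\* Poisson integral. By a monotone class argument, the Poisson formula remains valid on the elements $e1_Y$, for $e$ a matrix unit in $A$ and $Y$ Borel. Thus $\Lambda_\alpha F$ is the weak\* Poisson integral of $\Lambda_\alpha f$. By [HP], $\Lambda_\alpha F$ has radial limits in norm, and these must equal $\Lambda_\alpha f$ almost everywhere. So, for almost every $\zeta$, all the $\Lambda_\alpha f(\zeta)$ lie in $zB^\#$.

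Fix such a $\zeta$ and let $g=(1-z)f(\zeta)$. Then $\Lambda_\alpha g\in zB^\#$ for all $\alpha$. Assume that $\alpha<\gamma$ and that $\Lambda_\beta g=0$ for $\beta<\alpha$. Since $R_\beta$ is a $D$-bimodule map, $g$ vanishes on $D^{\#\#}R_\beta(B)D^{\#\#}$. Hence (1.2) gives
$$g(p_\alpha ap_\alpha^\perp)=(\Lambda_\alpha g)(a),\qquad a\in A.$$
The functional on the left is killed by $z$, and the one on the right is fixed by $z$. Both therefore vanish on $A$, and so $\Lambda_\alpha g=0$. By induction this holds for all $\alpha<\gamma$. Now (1.2) gives $g=\Lambda_\gamma g|_A$, and the same reasoning shows that $g=0$.

Thus $f$ takes almost all its values in the separable space $zA^\#$, and is Bochner measurable. Its Poisson integral $F$ converges radially in norm at every Lebesgue point of $f$. ∎

## 2. Chains of Invariant Subspaces

Throughout this section, every orbit is assumed to be scattered. We show first that nearby members of a chain of invariant subspaces can usually be mapped into one another by operators in the commutant which are close to the identity.

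**Lemma 2.1.** *Let $\pi$ represent $B$ on a separable Hilbert space, and let $(N_r)_{r\in\mathbb R}$ be an increasing family of invariant subspaces for $\pi(A)$. For all but countably many $r$, there are contractions $\theta_h\in\pi(B)'$, $h>0$, such that $\theta_hN_{r+h}\subseteq N_{r-h}$ and both $\theta_h$ and $\theta_h^*$ tend strongly to $1$ as $h\to0$.*

*Proof.* Let $Q_r$ be the spectral measure of $N_r$. The projection $\Omega\to X$ has countable fibres. By the Lusin–Novikov theorem [Ke, 18.10], $\Omega$ has a countable partition into Borel sets $S_j$ on which this projection is injective. We arrange that each $S_j$ is contained in, or disjoint from, $\{x\in C\}$. Put
$$\theta_h=\sum_jQ_{r-h}(S_j)Q_{r+h}(S_j).$$
This contraction maps $N_{r+h}$ into $N_{r-h}$.

A Borel subset of $S_j$ has the form $S_j\cap\{x\in Y\}$, and $Q_r\{x\in Y\}$ does not depend on $r$. Hence refining the partition does not change $\theta_h$, and any two partitions give the same operator. Comparing $(S_j)$ with $(uS_j)$ shows that $\theta_h$ commutes with $\pi(u)$ for $u\in\Gamma$. It also commutes with $\pi(D)$, so it lies in $\pi(B)'$.

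Write $S_j=\{(x,C_j(x)):x\in Y_j\}$. Then $S_j=S_j^+\setminus S_j^{++}$, where these two sets consist of the cuts with $x\in Y_j$ and, respectively, $C\supseteq C_j(x)$ or $C\supsetneq C_j(x)$. Both are built by countable unions and intersections from sets $\{x\in Y\}$ and $\{ux\in C\}$. Thus $Q_r(S_j^+)$ and $Q_r(S_j^{++})$ increase with $r$. By separability, all the functions $r\mapsto Q_r(S_j)$ are strongly continuous outside one countable set.

Let $r$ be outside this set and let $\xi\in Q_r(S_j)$. Then $\xi_h=Q_{r+h}(S_j)\xi$ tends to $\xi$, and so does $\theta_h\xi_h=Q_{r-h}(S_j)\xi_h$. Hence $\theta_h\to1$ strongly. As the $\theta_h$ are contractions, their adjoints do so too. ∎

**Definitions.** A family $(p_i)$ in $H$ is a *row* if $\sum p_ip_i^*\le1$, and a family $(q_i)$ in $H$ is a *column* if $\sum q_i^*q_i\le1$. For $\phi\in A^\#$ and $p,q\in H$, let $\phi[p,q]$ be the functional $a\mapsto\phi(paq)$. A *triangular array* is a family $(\phi_{st})_{s,t\in\mathbb Q}$ in $A^\#$ such that $\phi_{st}=0$ for $s>t$ and
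$$\Bigl\|\sum\alpha_s\beta_t\phi_{st}\Bigr\|\le\|\alpha\|_2\|\beta\|_2\tag{2.1}$$
for all finitely supported scalar families $\alpha$ and $\beta$.

**Proposition 2.2.** *Let $(\phi_{st})$ be a triangular array, $(p_s)_{s\in\mathbb Q}$ a row and $(q_t)_{t\in\mathbb Q}$ a column. Let $\psi_{st}=\phi_{st}[p_s,q_t]$. For all but countably many real $r$, and every ultrafilter $\mathcal V$ on $\mathbb Q$ converging to $r$,*
$$\lim_{s\to r}\ \lim_{t\to\mathcal V}\|\psi_{st}\|=0.$$
*The same holds for $\psi_{st}=\phi_{st}[p_t,q_s]$.*

*Proof.* The second assertion follows from the first on taking adjoints, which reverses the order on each orbit.

Let $[a_{st}]$ be a finite matrix over $A$, and let $\epsilon_s,\epsilon'_t$ be independent random signs. Then
$$\sum\alpha_s\beta_t\psi_{st}(a_{st})=\mathbb E\Bigl(\sum\epsilon_s\epsilon'_t\alpha_s\beta_t\phi_{st}\Bigr)\Bigl(\sum\epsilon_s\epsilon'_tp_sa_{st}q_t\Bigr).$$
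By (2.1), the map $\Psi\colon[a_{st}]\mapsto[\psi_{st}(a_{st})]$ is contractive. It is completely contractive by Smith's argument [S]. Indeed, if $a_{st}\in M_n(A)$ and $\alpha_s,\beta_t\in\mathbb C^n$, apply the scalar estimate to the coefficients $\|\alpha_s\|,\|\beta_t\|$ and the compressed matrix $[\alpha_s^*a_{st}\beta_t/(\|\alpha_s\|\|\beta_t\|)]$.

A complete contraction from a subspace of a C\*-algebra to $\mathcal B(\ell^2)$ has the form $V^*\Pi(\cdot)W$, with $\Pi$ a representation and $V,W$ contractions [Pa, Theorems 8.2 and 8.4]. Here the C\*-algebra is $\mathcal K\otimes B$, where $\mathcal K$ denotes the compact operators, and we may take $\Pi=\mathrm{id}\otimes\pi$. This yields vectors of norm at most one with
$$\psi_{st}(a)=\langle\pi(a)\eta_t,\xi_s\rangle,\qquad a\in A.$$
We may assume that $\pi$ acts on a separable space. Let $N_r$ be the closed span of the spaces $\pi(A)\eta_t$, $t<r$. Then $\xi_s\perp N_r$ for $s\ge r$.

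Take $r$ as in Lemma 2.1. Suppose that $\lim_{\mathcal V}\|\psi_{st}\|>c>0$ for some $s$ arbitrarily close to $r$. Choose alternately numbers $h_1>h_2>\dots>0$ and such rationals $s_i>r-h_i$, so that
$$\|(1-\theta_{h_l})^*\xi_{s_i}\|<2^{-l}c\qquad(i<l).$$
Given $n$, choose $t<r+h_n$ with $\|\psi_{s_it}\|>c$ for all $i\le n$. Put $\zeta_n=\eta_t$ and $\zeta_{i-1}=\frac12(1+\theta_{h_i})\zeta_i$. Then $\|\zeta_i\|\le1$, $\zeta_i\in N_{r+h_i}$, and
$$\eta_t-\zeta_i=\tfrac12\sum_{i<l\le n}(1-\theta_{h_l})\zeta_l .$$
For $a$ in the unit ball of $A$, it follows that $\langle\pi(a)\zeta_i,\xi_{s_i}\rangle$ is within $c/2$ of $\psi_{s_it}(a)$. On the other hand, $\langle\pi(a)\theta_{h_i}\zeta_i,\xi_{s_i}\rangle=0$. So $\|(1-\theta_{h_i})\zeta_i\|\ge c/2$, and the parallelogram law gives
$$\|\zeta_{i-1}\|^2\le\|\zeta_i\|^2-c^2/16.$$
This is impossible when $n>16/c^2$. ∎

## 3. Cut-off Elements

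In a von Neumann algebra, rows and columns can be made from orthogonal projections. The algebra $H$ has too few projections, and we use an analytic substitute.

**Definition.** A *cut-off* is an element $d\in H$ with $\|1-2d\|\le1$.

**Lemma 3.1.** *Let $d_1,d_2,\dots$ be cut-offs.*

(i) *The elements $(1-d_1)\cdots(1-d_{m-1})d_m$ form a row, and the elements $d_m(1-d_{m-1})\cdots(1-d_1)$ form a column.*

(ii) *There are a row $(p_m)$ and a column $(q_m)$ such that, for all $\phi\in A^\#$,*
$$\|\phi[p_m-d_m,1]\|\le\sum_{l>m}\|\phi[d_l,1]\|,\qquad\|\phi[1,q_m-d_m]\|\le\sum_{l>m}\|\phi[1,d_l]\|.$$

*Proof.* A cut-off satisfies $dd^*\le1-(1-d)(1-d)^*$ and $d^*d\le1-(1-d)^*(1-d)$. So the sums in (i) are dominated by telescoping sums.

For (ii), put $p_m^n=(1-d_n)\cdots(1-d_{m+1})d_m$ for $m\le n$. For fixed $n$ this is a row, by (i) in reverse order. Also $p_m^l-p_m^{l-1}=-d_lp_m^{l-1}$, which gives the estimate for $p_m^n$. Take weak\* limits in $n$ along an ultrafilter. The column is constructed in the same way. ∎

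The next result is a form of Havin's lemma [H]. The use of $(1+a)^{-1}$, where $a$ has prescribed real part, follows Ueda's treatment of finite subdiagonal algebras [U].

**Lemma 3.2.** *Assume that all but countably many orbits are discrete, and let $\Phi\subseteq A^\#$ be countable. There is a state $\rho$ on $B$ such that the seminorm $|y|_\rho=\rho(y^*y+yy^*)^{1/2}$ has the following properties.*

(a) *Multiplication is jointly continuous for $|\cdot|_\rho$ on bounded subsets of $M$. For $\phi\in\Phi$ and bounded $y\in H$, both $\|\phi[y,1]\|$ and $\|\phi[1,y]\|$ tend to $0$ with $|y|_\rho$.*

(b) *For every $\eta>0$ there is $\delta(\eta)>0$ such that, whenever $\|y_i\|\le2$ and $|y_i|_\rho<\delta(\eta)$ for $i=1,2$, some cut-off $d$ satisfies*
$$|d|_\rho<\eta,\qquad\|y_i-dy_i\|\le\eta,\qquad\|y_i-y_id\|\le\eta.$$

*Proof.* Let $z\in M$ be the supremum of the supports of the states $\mu\circ E$, where $\mu$ is a probability measure on $X$. This family of states is invariant under conjugation by $\Gamma$ and by the unitaries of $D$, so $z$ is central. We claim that
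$$(1-z)M\subseteq H.\tag{3.1}$$

Take $\phi$ and $N$ as in (0.1), with spectral measure $Q$. Let $\Omega_0$ be the set of cuts for which $C$ is neither empty nor the whole orbit. In a discrete orbit, such a $C$ has a largest element. So $\Omega_0$ is covered by countably many Borel sets $S$ of the forms $\{ux=\max C\}$ and $\{x=x_0\}$. No such $S$ contains two cuts with the same $C$. Hence $Q(S)\pi(e)Q(S)=0$ for every off-diagonal matrix unit $e$, and unit vectors in $Q(S)$ give states of the form $\mu\circ E$. Therefore $Q(\Omega_0)\le\pi(z)$.

The projection $(1-Q(\Omega_0))N$ corresponds to the invariant set on which $C$ is the whole orbit. It reduces $\pi(B)$ and is orthogonal to $\xi$. Thus $\phi=\langle\pi(\cdot)Q(\Omega_0)\eta,\xi\rangle$, which vanishes on $(1-z)M$. This proves (3.1).

Choose a positive $\omega\in B^\#$ whose support carries an extension of each member of $\Phi$. Choose $\mu$ so that the support of $\mu\circ E$ dominates that of $z\omega$. Average $\mu\circ E+(1-z)\omega$, with strictly positive weights, over its conjugates by the countable group of signed permutation unitaries. Normalize the result to obtain $\rho$.

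The support of $\rho$ is central and carries the chosen extensions. On bounded sets, $|\cdot|_\rho$ induces the strong\* topology of this central summand, and (a) follows. Note also that $z\rho=\nu\circ E$ for some measure $\nu$.

For (b), put $x=\eta^{-2}\sum_i(y_i^*y_i+y_iy_i^*)$. Then $\rho(x^2)\le32\,\delta(\eta)^2\eta^{-4}$. It suffices to find a cut-off with
$$|d|_\rho^2\le8\rho(x^2),\qquad\|(1-d)x^{1/2}\|\le1,\qquad\|x^{1/2}(1-d)\|\le1.\tag{3.2}$$

Consider first a positive $x\in B_n$. Let $a\in A_n$ have the same diagonal as $x$ and twice its strictly upper triangular part. Then $\operatorname{Re}a=x$ and $E(a^*a+aa^*)\le8E(x^2)$. Put $k=(1+a)^{-1}$ and $d'=1-k$. The element $1-2d'=(1-a)(1+a)^{-1}$ is a contraction, so $d'$ is a cut-off. The identity
$$k(1+x)k^*=k^*(1+x)k=\operatorname{Re}k\le1$$
gives the two norm estimates in (3.2). Since $d'=ka=ak$, we also have
$$(z\rho)(d'^*d'+d'd'^*)\le8(z\rho)(x^2).$$

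For a general positive $x\in M$, approximate $x$ strongly by a bounded net of positive elements of $\bigcup B_n$. A weak\* cluster point $d'$ of the resulting cut-offs satisfies the same three estimates. Finally, put
$$d=zd'+(1-z)x(1+x)^{-1}.$$
By (3.1), this is a cut-off, and it satisfies (3.2). ∎

## 4. The Rational Nest

By Lemma 0.2, $K(\mathbb Q)^\#$ embeds in $A^\#$ as soon as one orbit fails to be scattered. We now prove a converse. An embedding gives a triangular array, and we use cut-offs to find rows and columns on which the array stays large, contrary to Proposition 2.2.

**Theorem 4.1.** *Let $A$ be a strongly maximal TAF algebra. Assume that every orbit is scattered and that all but countably many orbits are discrete. Then $K(\mathbb Q)^\#$ is not isomorphic to a subspace of $A^\#$.*

*Proof.* Suppose that $U\colon K(\mathbb Q)^\#\to A^\#$ is linear, with $c\|\omega\|\le\|U\omega\|\le\|\omega\|$ and $c>0$. Then $\phi_{st}=U\omega_{st}$ is a triangular array. Apply Lemma 3.2 to its entries, and put $\varepsilon=c/52$. Below, "almost all" means all but finitely many, and limits in $t$ are taken along the cofinite filter until the final paragraph.

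If $\psi_1,\dots,\psi_n$ are entries of the array with a common first index, or with a common second index, then
$$\sum_{m=1}^n\|\psi_m[p_m,q_m]\|\le\sqrt n\tag{4.1}$$
for every row $(p_m)$ and column $(q_m)$. To see this, take contractions $a_m\in A$ and average the pairing of $\sum\epsilon_m\psi_m$ with the contraction $\sum\epsilon_mp_ma_mq_m$. By (2.1), $\mathbb E\|\sum\epsilon_m\psi_m\|\le\sqrt n$, even if entries are repeated.

*Step 1. For each $\delta>0$ there is a finite set such that, for all $s<t$ outside it, some contraction $y\in H$ has $|y|_\rho<\delta$ and $|\phi_{st}(y)|>c/2$.*

Otherwise there are pairs $s_m<t_m$, with all indices distinct, such that
$$|\phi_{s_mt_m}(y)|\le\tfrac c2\|y\|+\tfrac c{2\delta}|y|_\rho\qquad(y\in H).$$
By the Hahn–Banach theorem, $\phi_{s_mt_m}$ is the sum of two functionals dominated by the respective terms. As $|\cdot|_\rho$ is Hilbertian, there are signs for which $\|\sum_{m\le n}\pm\phi_{s_mt_m}\|\le cn/2+O(\sqrt n)$. But $\|\sum_{m\le n}\pm\omega_{s_mt_m}\|=n$, a contradiction.

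*Step 2. There are an open interval $J$, a set $T\subseteq J\cap\mathbb Q$ dense in $J$, a number $\delta_1>0$, and contractions $k_t,k_t'\in H$ for $t\in T$, such that $|1-k_t|_\rho\to0$, $|1-k'_t|_\rho\to0$, and*
$$|\phi_{st}(k_tyk'_t)|\le2\varepsilon\tag{4.2}$$
*for all $s$ and all contractions $y\in H$ with $|y|_\rho<\delta_1$.*

Let $n_t(\eta)$ be the greatest length of a sequence of cut-offs $d_m$ with $|d_m|_\rho<\eta$ and
$$\sup_s\bigl\|\phi_{st}[(1-d_1)\cdots(1-d_{m-1})d_m,\ d_m(1-d_{m-1})\cdots(1-d_1)]\bigr\|>\varepsilon$$
for each $m$. By Lemma 3.1 and (4.1), $n_t(\eta)\le\varepsilon^{-2}$. Let $n$ be the least integer for which there are an open interval $J$ and $\eta_0>0$ with $n_t(\eta_0)\le n$ on $J\cap\mathbb Q$.

Enumerate the open subintervals of $J$ with rational endpoints as $J_1,J_2,\dots$. By minimality of $n$, there are distinct $t_l\in J_l$ with $n_{t_l}(\eta_0/l)=n$. Let $T=\{t_l\}$. For $t=t_l$, take a witnessing sequence and put
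$$k_t=(1-d_1)\cdots(1-d_n),\qquad k'_t=(1-d_n)\cdots(1-d_1).$$
These tend to $1$ by Lemma 3.2(a). Since $n_t(\eta_0)\le n$, we have $\|\phi_{st}[k_td,dk'_t]\|\le\varepsilon$ for all $s$ and all cut-offs $d$ with $|d|_\rho<\eta_0$. For small $\delta_1$, Lemma 3.2(b) gives such a $d$ with $\|y-dyd\|\le\varepsilon$. This proves (4.2).

*Step 3. After passing to a dense subset of $T$, there are a row $(p_t)_{t\in T}$ and a column $(q_t)_{t\in T}$ with the following property. Given $\delta>0$, for almost all $s$, and then for almost all $t>s$ in $T$, there are $u,v\in H$ with $\|u\|,\|v\|\le2$, $|u|_\rho,|v|_\rho<\delta$, and*
$$|\phi_{st}(uq_t)|+|\phi_{st}(p_tv)|>c/2-3\varepsilon.\tag{4.3}$$

By Lemma 3.2(b), there are cut-offs $d_t$ with $|d_t|_\rho\to0$ such that $\|(1-d_t)(1-k_t)\|$ and $\|(1-k'_t)(1-d_t)\|$ tend to $0$. Choose new distinct points $t_l\in T\cap J_l$ so that
$$\|\phi_{st_m}[d_{t_l},1]\|+\|\phi_{st_m}[1,d_{t_l}]\|<2^{-l}$$
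whenever $m<l$ and $s$ is among the first $l$ rationals. Replace $T$ by the set of these points. Lemma 3.1(ii) gives a row and a column such that, for each $s$,
$$\|\phi_{st}[p_t-d_t,1]\|+\|\phi_{st}[1,q_t-d_t]\|\to0.$$

Take $y$ from Step 1, with $|y|_\rho$ sufficiently small in terms of $\delta$ and $\delta_1$. Put $u=k_ty(1-k'_t)$ and $v=(1-k_t)y$. For almost all $t$, both have seminorm less than $\delta$, by Lemma 3.2(a). Since $y=k_tyk'_t+u+v$, (4.2) gives
$$|\phi_{st}(u)|+|\phi_{st}(v)|>c/2-2\varepsilon.$$
Finally, $\|u-ud_t\|$ and $\|v-d_tv\|$ tend to $0$, and (4.3) follows.

*Step 4. Given $\eta>0$, for almost all $s$ there is a cut-off $b$ with $|b|_\rho<\eta$ such that, for almost all $t>s$ in $T$,*
$$\|\phi_{st}[b,q_t]\|+\|\phi_{st}[p_t,b]\|\ge c/16.\tag{4.4}$$

We may assume that $\eta\le\varepsilon$. Choose $\eta'\le\varepsilon$ so small that $|1-k|_\rho<\delta(\eta)$ for every product $k$ of at most $\varepsilon^{-2}$ factors $1-d$, with $d$ a cut-off and $|d|_\rho<\eta'$. Take $s$ as in Step 3, with $\delta=\delta(\eta')$.

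Choose a longest sequence of cut-offs $d_m$ with $|d_m|_\rho<\eta'$, together with distinct $t_m\in T$, such that
$$\|\phi_{st_m}[(1-d_1)\cdots(1-d_{m-1})d_m,\ q_{t_m}]\|>\varepsilon$$
for each $m$. Its length $n$ is at most $\varepsilon^{-2}$, by (4.1). Put $k=(1-d_1)\cdots(1-d_n)$. For every other $t\in T$ and every cut-off $d$ with $|d|_\rho<\eta'$, we have $\|\phi_{st}[kd,q_t]\|\le\varepsilon$. For the element $u$ of Step 3, choose such a $d$ with $\|u-du\|\le\varepsilon$. This gives $|\phi_{st}(kuq_t)|\le3\varepsilon$. Symmetrically, there is a product $k'$, independent of $t$, with $|\phi_{st}(p_tvk')|\le3\varepsilon$ for almost all $t>s$.

Apply Lemma 3.2(b) to $1-k$ and $1-k'$ to obtain $b$. Then (4.3) yields
$$|\phi_{st}(b(1-k)uq_t)|+|\phi_{st}(p_tv(1-k')b)|\ge c/2-13\varepsilon=c/4.$$
As $(1-k)u$ and $v(1-k')$ have norm at most $4$, this gives (4.4).

*Step 5. For each $s$, the quantity*
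$$\sigma_s(b)=\sup_{t\in T}\bigl(\|\phi_{st}[b,q_t]\|+\|\phi_{st}[p_t,b]\|\bigr)$$
*tends to $0$ as $b$ ranges over cut-offs with $|b|_\rho\to0$.*

By symmetry, it is enough to treat the first summand. Suppose that $|b_m|_\rho\to0$ and $\|\phi_{st_m}[b_m,q_{t_m}]\|>2\kappa>0$. By Lemma 3.2(a), we can pass to a subsequence in which the $t_m$ are distinct and
$$\sum_{l>m}\|\phi_{st_m}[b_l,q_{t_m}]\|<\kappa.$$
Lemma 3.1(ii) then gives a row $(g_m)$ with $\|\phi_{st_m}[g_m,q_{t_m}]\|>\kappa$ for all $m$. This contradicts (4.1).

To finish the proof, use Steps 4 and 5 to choose distinct $s_m\in J_m$ and cut-offs $b_m$ satisfying (4.4), with $\sigma_{s_i}(b_m)<2^{-m}c/32$ for $i<m$. Let $S=\{s_m\}$. Lemma 3.1(ii), applied to the $b_m$, gives a row $(p'_s)_{s\in S}$ and a column $(q'_s)_{s\in S}$ such that
$$\|\phi_{st}[p'_s,q_t]\|+\|\phi_{st}[p_t,q'_s]\|\ge c/32\tag{4.5}$$
for each $s\in S$ and almost all $t>s$ in $T$.

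Extend the four families by zero to $\mathbb Q$. Choose an irrational $r\in J$ at which Proposition 2.2 applies to both terms of (4.5). Let $\mathcal V$ be an ultrafilter containing $T$ and converging to $r$. Taking the limit along $\mathcal V$, and then letting $s$ increase to $r$ through $S$, we obtain $0\ge c/32$. ∎

## 5. Isomorphism Types

The *refinement* embeddings of the upper triangular matrices $T_n$ are $[a_{ij}]\mapsto[a_{ij}I]$, and the *standard* embeddings are $a\mapsto a\oplus\dots\oplus a$. We take all multiplicities to be at least two. A refinement or standard algebra is a limit which uses only the corresponding kind of embedding. An *alternation* algebra uses infinitely many of each.

**Theorem 5.1.** *Let $R$ be a refinement algebra, $S$ a standard algebra and $W$ an alternation algebra. As Banach spaces, neither of $R$ and $S$ is isomorphic to a quotient of the other, and $W$ is isomorphic to a quotient of neither. The three algebras are pairwise non-isomorphic, and so are their duals.*

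*Proof.* In $R$ we have $eRe=0$ for every off-diagonal matrix unit $e$, so there is no doubling sequence. In $S$ and $W$, a later standard embedding places one subordinate of $e$ entirely before another. Hence $efe\ne0$ for some matrix unit $f$ in the algebra, and doubling sequences exist. By Lemma 1.1 and Theorem 1.4, neither $S^\#$ nor $W^\#$ embeds in $R^\#$.

For all three algebras, $X$ is a product of finite sets, with one factor for each embedding after an initial factor, and the orbits are the tail classes. Points which differ only in refinement coordinates are ordered lexicographically. So the orbits of $R$ and $W$ contain copies of $\mathbb Q$. The orbits of $S$ are discrete, since each copy of $T_n$ occupies a contiguous block at every later stage. By Lemma 0.2 and Theorem 4.1, neither $R^\#$ nor $W^\#$ embeds in $S^\#$.

The adjoint of a bounded linear surjection is an embedding, and all the assertions follow. ∎

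To obtain more types, we modify the standard algebra so that a single orbit carries a prescribed order.

**Example 5.2.** Let $L$ be a linear order on $\{0,1,2,\dots\}$. We order the sets $\Sigma_n=\{0,1\}^n$ recursively. Block $0$ of $\Sigma_n$ is the zero word. For $1\le j\le n$, block $j$ is $\Sigma_{j-1}10^{n-j}$, ordered as $\Sigma_{j-1}$ is. Arrange the blocks one after another according to $L$.

Both $w\mapsto w0$ and $w\mapsto w1$ preserve order. Hence the embeddings
$$e_{v,w}\mapsto e_{v0,w0}+e_{v1,w1}$$
define a strongly maximal triangular subalgebra $A_L$ of the CAR algebra.

By induction on length, every set $\Sigma_{j-1}1w$ is an interval in the corresponding $\Sigma_n$. It follows that the orbit of a sequence with infinitely many ones is discrete. The only other orbit is that of the zero sequence, which is an $L$-ordered sum of non-empty finite blocks.

Thus $K(L)^\#$ embeds in $A_L^\#$. If $L$ is scattered, then $A_L$ satisfies the hypotheses of Theorem 4.1. ∎

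**Theorem 5.3.** *The CAR algebra has uncountably many strongly maximal TAF subalgebras, with a common diagonal, which are pairwise non-isomorphic as Banach spaces and have pairwise non-isomorphic duals.*

*Proof.* Let $A$ satisfy the hypotheses of Theorem 4.1. Let $\mathcal L$ be the set of linear orders $L$ on $\{0,1,2,\dots\}$ for which $K(L)^\#$ embeds in $A^\#$. If $L'\subseteq L$, then $K(L')^\#$ embeds in $K(L)^\#$. So every member of $\mathcal L$ is scattered.

The set $\mathcal L$ is analytic. Indeed, $L\in\mathcal L$ exactly when there are $c>0$ and elements $\phi_{st}$ of the weak\* compact metrizable unit ball of $A^\#$ such that
$$c\Bigl\|\sum\lambda_{st}\omega_{st}\Bigr\|\le\Bigl\|\sum\lambda_{st}\phi_{st}\Bigr\|\le\Bigl\|\sum\lambda_{st}\omega_{st}\Bigr\|$$
for all finitely supported $\lambda$ with entries in $\mathbb Q+i\mathbb Q$. The middle norm is a Borel function of $(\phi_{st})$, and the outer norms depend only on a finite part of $L$.

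Consider pairs $(L,F)$, where $L\in\mathcal L$ and $F\subseteq L$ is finite with at least two points. Write $(L,F')\prec(L,F)$ if $F'\supseteq F$ and $F'$ has a point strictly between any two points of $F$. This relation is analytic. It is well founded, because an infinite descending sequence would produce a densely ordered subset of $L$. A well-founded analytic relation has countable rank [Ke, 31.1].

If $L$ is a well order of type greater than $\omega^\beta$, then $(L,\{0,\omega^\beta\})$ has rank at least $\beta$. This follows by induction, since for $\beta'<\beta$ a gap of length at least $\omega^\beta$ can be split into two gaps of length at least $\omega^{\beta'}$. Therefore the types of the well orders in $\mathcal L$ are bounded by a countable ordinal.

Apply this to $A=A_L$, with $L$ a well order. By Example 5.2, $A_{L'}^\#$ does not embed in $A_L^\#$ for any sufficiently long countable well order $L'$. Transfinite recursion now gives $\aleph_1$ algebras, none of whose duals embeds in the dual of an earlier one. ∎
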